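\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\1{{\mathbf 1}}
\def\eps{{\varepsilon}}
\def\IC{{\rm IC}}
\def\CI{{\rm CI}}
\def\is#1#2{\left\langle #1 , #2 \right\rangle}

\title{The infimum convolution inequality for generalized Orlicz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lata{\l}a and Wojtaszczyk conjectured that every symmetric log-concave measure satisfies the infimum convolution inequality with the best possible cost function, up to a universal constant. They proved this for product measures and for $l_r^n$ balls. We prove the conjecture for all generalized Orlicz balls, and show that it is preserved by Orlicz sums of arbitrary normed spaces. On these bodies, therefore, half-spaces are essentially the least concentrated sets, in every norm and at every level of probability. The proof rests on a dimension-free comparison between the uniform measure on a sublevel set of any even convex potential and a Gibbs measure of that potential. An example shows the limits of this comparison.
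\end{abstract}

\section{Introduction}

Let $\mu$ be a symmetric log-concave probability measure on $\R^n$, and let
$$\Lambda_\mu^*(x) = \sup_{u \in \R^n} \Big\{ \is{u}{x} - \log \int e^{\is{u}{y}}\, d\mu(y) \Big\}$$
be its Cram\'er transform. We say that $\mu$ satisfies the {\em infimum convolution inequality} $\IC(\beta)$ if for all bounded measurable $f$
$$\int \exp \Big( \inf_y \Big\{ f(y) + \Lambda^*_\mu\Big(\frac{x-y}{\beta}\Big) \Big\} \Big)\, d\mu(x) \int e^{-f}\, d\mu \leq 1 .$$
Inequalities of this type go back to Maurey \cite{Ma}. Lata{\l}a and Wojtaszczyk \cite{LW} observed that no convex cost essentially larger than $\Lambda_\mu^*$ is possible, and conjectured that $\IC(\beta)$ always holds with a universal $\beta$. The conjecture has an equivalent geometric form. Let $Z_p(\mu)$ be the convex body with support function $\|u\|_{\mu,p} = (\int |\is{u}{x}|^p d\mu)^{1/p}$. We say that $\mu$ satisfies the {\em concentration inequality} $\CI(\beta)$ if
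$$\mu\big(A + \beta Z_p(\mu)\big) \geq \min\{e^p \mu(A), 1/2\} \quad \hbox{for all Borel sets $A$ and all $p \geq 2$.}$$

The interest of the conjecture is that it describes the concentration of $\mu$ completely, for all sets, all norms and all scales. It implies the variance conjecture, the Kannan--Lov\'asz--Simonovits (KLS) conjecture, and the comparison of weak and strong moments. Generalized Orlicz balls have long been the test case for such questions. Wojtaszczyk \cite{W} proved the variance conjecture for them by way of the square negative correlation property, which was strengthened to negative association in \cite{PW}. Kolesnikov and Milman \cite{KM} proved the KLS conjecture for a large class of them (see also \cite{BW}), and Bednorz, Martynek and Meller \cite{BMM} recently obtained the Sudakov minoration.

The three consequences just named are now known for all log-concave measures: see \cite{KL} for the variance conjecture, \cite{BK,BKL,SZ} for the KLS conjecture, and \cite{Z} for weak and strong moments. These results do not give the infimum convolution inequality. The KLS conjecture corresponds to the single case $p=2$ of $\CI(\beta)$, and the moment comparison concerns only the upper tails of norms. The inequality itself was established in \cite{LW} for product measures and for $l_r^n$ balls. To our knowledge it has remained open for Orlicz balls, even with equal Young functions.

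In this paper we prove that {\em every generalized Orlicz ball satisfies $\IC(C)$ with a universal constant $C$}. Nothing is assumed about the Young functions. We also prove that the inequality passes from any family of normed spaces to their Orlicz sum, and to the intersection of boundedly many such sums. This covers, for instance, all the mixed norms $l_q^m(l_r^d)$, where negative correlation can fail. We do not prove the conjecture for all log-concave measures, nor for all unconditional ones.

It is natural to compare the uniform measure on $\{V \leq E\}$ with a Gibbs measure $e^{-\lambda V}$, which is a product in the Orlicz case. Versions of this idea are used in \cite{BM,KM,BW,BMM}. There are two obstacles. The density of the uniform measure with respect to the Gibbs measure can be of order $\sqrt n$, so a direct comparison loses a logarithm. Moreover, the bodies $Z_p$ of the Gibbs measure can be far too large. We remove the first obstacle by moving a measure a quarter of the way towards the neighbouring sublevel sets, and absorbing the cost of this move into the quantity being estimated. We remove the second by choosing a suitable $\lambda$ for each $p$ separately. Our tool is McCann's displacement interpolation \cite{Mc}, which is also the basis of Zhang's work \cite{Z}. The principle that under convexity concentration improves itself to an isoperimetric statement, used in Section \ref{trans}, is due to E.~Milman \cite{Mi1,Mi2}.

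The paper is arranged as follows. Section \ref{trans} restates the conjecture in terms of transportation distances. Section \ref{gener} contains the comparison theorem for general convex potentials, which is the main step. In Section \ref{orlic} we apply it to Orlicz balls and Orlicz sums, and in Section \ref{conse} we derive concentration estimates. Section \ref{count} shows that the comparison must deteriorate as the number of constraints grows.

\paragraph{Notation}

All log-concave measures below are probability measures with a density. A convex body is said to satisfy $\IC(\beta)$ if its uniform measure does. We write $|A|$ for Lebesgue volume and $|x|$ for the Euclidean norm. The letter $C$ stands for universal constants and $C_k$ for constants depending only on $k$; their values may change from line to line.

For a symmetric convex body $B$ we denote by $\|\cdot\|_B$ the associated norm, and by $W_B(\nu,\nu')$ the infimum of $\E\|X - X'\|_B$ over all couplings of $\nu$ and $\nu'$. This is also the supremum of $\int f d\nu - \int f d\nu'$ over bounded $f$ that are $1$-Lipschitz for $\|\cdot\|_B$. We put
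$$\omega_\mu(B,p) = \sup\{ W_B(\nu,\mu) : \nu \hbox{ a probability measure},\ \nu \leq e^p \mu \}$$
and
$$b(\mu) = \sup_{p \geq 2}\, \omega_\mu(Z_p(\mu),p).$$

A {\em Young function} is a convex, non-decreasing, lower semicontinuous function $f : [0,\infty) \to [0,\infty]$ which vanishes at $0$, is finite near $0$ and is not identically zero. A {\em generalized Orlicz ball} is a set $\{x \in \R^n : \sum_j f_j(|x_j|) \leq 1\}$, where the $f_j$ are Young functions.

We use the following facts about symmetric log-concave measures, from Sections 2 and 3 of \cite{LW}.
\begin{itemize}
\item[(F1)] $Z_p(\mu) \subset Z_q(\mu) \subset \frac qp Z_p(\mu)$ for $2 \leq p \leq q$.
\item[(F2)] $\{\Lambda_\mu^* \leq p\} \subset C_0 Z_p(\mu)$ for $p \geq 2$, with a universal $C_0$.
\item[(F3)] A product of measures satisfying $\IC(\beta)$ satisfies $\IC(\beta)$. In dimension one $\IC(C)$ always holds.
\item[(F4)] For $\beta \geq 1$, $\CI(\beta)$ implies $\IC(C\beta)$.
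\end{itemize}
The implication (F4) requires Cheeger's inequality in isotropic position, which follows from the case $p=2$ of $\CI(\beta)$ by \cite{Mi1}. From (F1) and the Paley--Zygmund inequality we also have
\begin{equation}\label{PZ}
\mu\Big(\is{u}{x} \geq \tfrac12 \|u\|_{\mu,p}\Big) \geq \tfrac12 (1-2^{-p})^2\, 4^{-p} \geq e^{-3p} \qquad (p \geq 2).
\end{equation}

\section{A transport form of the conjecture}\label{trans}

The number $b(\mu)$ is easier to compare between different measures than the infimum convolution constant. The two are equivalent:

\begin{thm}\label{equiv}
Let $\mu$ be symmetric and log-concave, and let $\beta \geq 1$.
\begin{itemize}
\item[(i)] If $\mu$ satisfies $\IC(\beta)$, then $b(\mu) \leq C\beta$.
\item[(ii)] If $b(\mu) \leq \beta$, then $\mu$ satisfies $\CI(12\beta)$, and hence $\IC(C\beta)$.
\end{itemize}
\end{thm}

Together with (F3) this gives at once:

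\begin{cor}\label{tensor}
Let $\mu_1,\ldots,\mu_m$ be symmetric and log-concave, with $b(\mu_j) \leq \beta$ for some $\beta \geq 1$. Then $b(\mu_1 \otimes \cdots \otimes \mu_m) \leq C\beta$.
\end{cor}

Here and in the next section we need McCann's interpolation inequality along a coupling that is almost optimal for a given norm. It is well known, and we recall the argument.

\begin{lem}\label{interp}
Let $\nu_0,\nu_1$ be compactly supported probability measures on $\R^n$ with densities $g_0,g_1$. Let $B$ be a symmetric convex body, $0 < \theta < 1$ and $\eps > 0$. Then there is a coupling $(X_0,X_1)$ of $\nu_0,\nu_1$ with
$$\E\|X_0 - X_1\|_B \leq W_B(\nu_0,\nu_1) + \eps$$
such that $X_\theta = (1-\theta)X_0 + \theta X_1$ has a density $g_\theta$, and almost surely
$$g_\theta(X_\theta) \leq g_0(X_0)^{1-\theta} g_1(X_1)^\theta .$$
\end{lem}

\begin{proof}
Mollify the norm and add a small multiple of $|x|^2$. We get a smooth, uniformly convex function $c$ which differs from $\|\cdot\|_B$ by at most $\eps/2$ on the difference of the supports. Take the optimal coupling for the cost $c(x-y)$. It satisfies the first inequality.

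By \cite{GM} this coupling is unique and is given by a map $T$ with $\nabla c(x - T(x)) = \nabla\psi(x)$, where $\psi$ is $c$-concave. The law of $X_\theta$ has a density, and for $\nu_0$-almost every $x$ the Jacobian equations
$$g_0(x) = g_1(T(x)) \det DT(x) = g_\theta\big((1-\theta)x + \theta T(x)\big) \det\big((1-\theta)I + \theta DT(x)\big)$$
hold (see \cite{V}, Chapters 8, 10 and 11). Here $DT = (\nabla^2 c)^{-1}(\nabla^2 c - \nabla^2 \psi)$, with $\nabla^2 c$ evaluated at $x - T(x)$. The first factor is positive definite and the second is positive semidefinite, so the eigenvalues of $DT$ are real and non-negative. By the AM--GM inequality $\det((1-\theta)I + \theta DT) \geq (\det DT)^\theta$, and the second inequality follows.
\end{proof}

If $\nu_1$ runs over a weakly continuous family of measures supported in one compact set, we can use the same $c$ for all of them. By uniqueness the coupling then depends continuously on the parameter.

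\begin{proof}[Proof of Theorem \ref{equiv}]
We write $Z_p$ for $Z_p(\mu)$.

(i) Fix $p \geq 2$. By (F2) and convexity, $\Lambda^*_\mu(x) \geq p\|x\|_{Z_p}/C_0 - p$. Thus, with $t = p/(C_0\beta)$,
$$\Lambda_\mu^*(x/\beta) \geq t\|x\|_{Z_p} - p.$$
Let $f$ be bounded and $1$-Lipschitz for $\|\cdot\|_{Z_p}$, with $\int f d\mu = 0$. Applying $\IC(\beta)$ to $tf$, and using $\int e^{-tf} d\mu \geq 1$, we get $\int e^{tf} d\mu \leq e^p$. So for $\nu \leq e^p\mu$
$$t \int f\, d\nu \leq \log \int e^{tf} d\nu \leq 2p.$$
Hence $b(\mu) \leq 2C_0\beta$.

(ii) Fix $p \geq 2$. By inner regularity we may assume that $A$ is compact, with $\mu(A) = e^{-q} > 0$.

Suppose first that $q > p+2$. Choose a compact set $A'$ with $\mu(A') \geq 1/2$, and let $\nu_0$ and $\nu_1$ be $\mu$ conditioned on $A$ and on $A'$. Both are at most $e^q\mu$, so $W_{Z_q}(\nu_0,\nu_1) \leq 2\beta$. Apply Lemma \ref{interp} with $B = Z_q$, $\eps = \beta$ and $\theta = (p+2)/q$. If $g$ is the density of $\mu$, then by log-concavity
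$$g_\theta(X_\theta) \leq \big(e^q g(X_0)\big)^{1-\theta} \big(2g(X_1)\big)^\theta \leq 2e^{q-p-2} g(X_\theta).$$
So the law of $X_\theta$ is at most $2e^{q-p-2}\mu$. With probability at least $1/2$ we have $\|X_1 - X_0\|_{Z_q} \leq 6\beta$. On this event (F1) gives
$$X_\theta \in A + 6\beta\theta Z_q \subset A + 12\beta Z_p.$$
Therefore $\mu(A + 12\beta Z_p) \geq \frac14 e^{p+2-q} \geq e^p\mu(A)$.

Now let $q \leq p+2$, so that $q \leq 2p$. Suppose that the complement $A'$ of $A + 12\beta Z_p$ has measure greater than $1/2$. Then $\mu$ conditioned on $A$ and $\mu$ conditioned on $A'$ are both at most $e^{2p}\mu$, so their distance in $W_{Z_{2p}}$ is at most $2\beta$. But $Z_{2p} \subset 2Z_p$, so the sets $A$ and $A'$ are at distance at least $6\beta$ in the norm $\|\cdot\|_{Z_{2p}}$. This is a contradiction.

We have proved $\CI(12\beta)$, and (F4) gives $\IC(C\beta)$.
\end{proof}

\section{The general comparison}\label{gener}

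No product structure is used in this section. Let $V_1,\ldots,V_k : \R^n \to [0,\infty]$ be even, convex and lower semicontinuous. We assume that they vanish at the origin and are finite near it. For $y \in \R^k$ put
$$K(y) = \{x \in \R^n : V_i(x) \leq y_i \hbox{ for } i = 1,\ldots,k\}.$$
Fix $E \in (0,\infty)^k$ such that $K = K(E)$ is bounded, and let $\mu$ be the uniform probability measure on $K$. For $\lambda \in (0,\infty)^k$ the {\em Gibbs measure} $\pi_\lambda$ is the probability measure with density proportional to $\exp(-\sum_i \lambda_i V_i)$. For Orlicz balls only the case $k=1$ is needed, and then all constants are universal. Our aim is the following.

\begin{thm}\label{compare}
For every $p \geq 2$ there is $\lambda \in (0,\infty)^k$ such that $\pi = \pi_\lambda$ satisfies
\begin{equation}\label{centroid}
C_k^{-1} Z_p(\pi) \subset Z_p(\mu) \subset C_k Z_p(\pi),
\end{equation}
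and, for every symmetric convex body $B$,
\begin{equation}\label{transfer}
\omega_\mu(B,p) \leq 4\, \omega_\pi(B, C_k p).
\end{equation}
\end{thm}

In particular the infimum convolution inequality passes from Gibbs measures to sublevel sets.

\begin{cor}\label{level}
We have $b(\mu) \leq C_k \sup_\lambda b(\pi_\lambda)$. If all the measures $\pi_\lambda$ satisfy $\IC(\beta)$, where $\beta \geq 1$, then $K$ satisfies $\IC(C_k\beta)$.
\end{cor}

\begin{proof}
Fix $p \geq 2$, take $\pi$ from Theorem \ref{compare}, and let $L \geq 1$ bound the constants appearing there. By (\ref{centroid}), (\ref{transfer}) and (F1),
\begin{eqnarray*}
\omega_\mu(Z_p(\mu),p) &\leq& L\, \omega_\mu(Z_p(\pi),p) \ \leq\ 4L\, \omega_\pi(Z_p(\pi),Lp) \\
&\leq& 4L^2\, \omega_\pi(Z_{Lp}(\pi),Lp) \ \leq\ 4L^2\, b(\pi).
\end{eqnarray*}
The second assertion now follows from Theorem \ref{equiv}.
\end{proof}

We begin with the choice of $\lambda$. Let $v(y) = |K(y)|$. This function is log-concave by the Brunn--Minkowski inequality, non-decreasing in each variable, and positive on $(0,\infty)^k$. It vanishes outside $[0,\infty)^k$. By convexity
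\begin{equation}\label{growth}
K(y) \subset \max\{1, y_1/E_1, \ldots, y_k/E_k\}\, K,
\end{equation}
so $v$ grows at most polynomially. Hence the function
\begin{equation}\label{lift}
(x,y) \mapsto e^{-\is{\lambda}{y}}\, \1_{K(y)}(x)
\end{equation}
is integrable on $\R^n \times \R^k$. Normalize it to be the density of a random pair $(X,Y)$. Then $X$ has the law $\pi_\lambda$, the density of $Y$ is proportional to $v(y)e^{-\is{\lambda}{y}}$, and given $Y = y$ the vector $X$ is uniform on $K(y)$.

The usual choice of $\lambda$ makes $\E Y = E$. We need more: $E$ should lie well inside the region where the density of $Y$ is within a factor $e^{O(p)}$ of its maximum. So we centre the $p$-th root of that density.

\begin{lem}\label{choice}
There are $r,M > 0$, depending only on $k$, with the following property. For every $p \geq 2$ there are $\lambda \in (0,\infty)^k$ and an affine bijection $T$ of $\R^k$, with $T(0) = E$, such that the density $h$ of $T^{-1}(Y)$ satisfies
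\begin{equation}\label{hbounds}
h(s) \geq e^{-Mp} \ \hbox{ for } |s| \leq 2r, \qquad h(s) \leq e^{p(M - r|s|)} \ \hbox{ for all } s.
\end{equation}
\end{lem}

\begin{proof}
The function
$$\Phi(\lambda) = \int_{\R^k} v(y)^{1/p}\, e^{-\is{\lambda}{y - E}/p}\, dy$$
is finite and smooth on $(0,\infty)^k$. Integrating only over the box $E_i/3 \leq y_i \leq 2E_i/3$, we see that $\Phi(\lambda) \to \infty$ as $|\lambda| \to \infty$. Integrating only over $\{y_i \geq E_i \hbox{ for all } i\}$, where $v \geq |K|$, we get
$$\Phi(\lambda) \geq |K|^{1/p} \prod_i \frac{p}{\lambda_i}.$$
So $\Phi$ also blows up at the boundary of the orthant, and it attains its minimum at an interior point $\lambda$. The equation $\nabla\Phi(\lambda) = 0$ says that the log-concave probability density proportional to $(v(y)e^{-\is{\lambda}{y}})^{1/p}$ has barycentre $E$.

Choose $T$ with $T(0) = E$ so that the image $g$ of this density under $T^{-1}$ has identity covariance. Every centred log-concave density on $\R^k$ with identity covariance satisfies
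$$g(s) \geq e^{-M'} \ \hbox{ for } |s| \leq 2r, \qquad g(s) \leq e^{M' - r|s|} \ \hbox{ for all } s,$$
with $r, M' > 0$ depending only on $k$ (see for instance \cite{LV}, Section 5). Now $h = g^p/\int g^p$, and
$$e^{-M'p}\,\big|\{|s| \leq 2r\}\big| \leq \int g^p \leq e^{M'p}.$$
This gives (\ref{hbounds}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Take $\lambda$ and $T$ from Lemma \ref{choice}, and put $\pi = \pi_\lambda$. Write $K_s = K(T(s))$ and $D = \{s \in \R^k : |s| \leq r\}$. By (\ref{lift}), the density of $(X,T^{-1}(Y))$ has the form
$$G(x,s) = e^{-a(s)}\, \1_{K_s}(x)$$
with an {\em affine} function $a$. Its marginals are $\pi$ and $h(s) = e^{-a(s)}|K_s|$. For $s \in D$ the set $K_s$ is a symmetric convex body, and its uniform probability measure $\mu_s$ depends continuously on $s$. By (\ref{growth}) these bodies lie in one compact set. Note that $\mu_0 = \mu$.

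\medskip
{\em Proof of (\ref{transfer}).} Consider
$$\Omega = \sup\{ W_B(\nu,\pi) : \nu \hbox{ a probability measure},\ \nu \leq e^p\mu_s \hbox{ for some } s \in D\}.$$
This is finite, since all these $\nu$ live on one compact set and $\pi$ has a finite first moment. The measures $\mu_s$ themselves take part in the supremum. So for every $\nu$ that takes part in it,
\begin{equation}\label{diam}
W_B(\nu,\mu_s) \leq 2\Omega \qquad (s \in D).
\end{equation}
In particular $\omega_\mu(B,p) \leq 2\Omega$, and it remains to estimate $\Omega$.

Fix $s_0 \in D$, a probability measure $\nu \leq e^p\mu_{s_0}$, and $\eps > 0$. For each $s \in D$ couple $X_0 \sim \nu$ with $X_1 \sim \mu_s$ by Lemma \ref{interp}, with $\theta = 1/4$. Let $\xi_s$ be the law of $(3X_0 + X_1)/4$, and put $s' = (3s_0 + s)/4$. As the $V_i$ are convex, $\xi_s$ is supported in $K_{s'}$. Its density is at most
$$\Big(\frac{e^p}{|K_{s_0}|}\Big)^{3/4} \Big(\frac{1}{|K_s|}\Big)^{1/4} \leq e^p\, h(s_0)^{-3/4}\, h(s)^{-1/4}\, e^{-a(s')} \leq e^{(M+1)p}\, e^{-a(s')},$$
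where we used that $a$ is affine, and then (\ref{hbounds}). In other words, the density of $\xi_s$ is at most $e^{(M+1)p}\, G(\cdot,s')$.

Now average over $s$, and put $\xi = |D|^{-1}\int_D \xi_s\, ds$. After the change of variables $s \mapsto s'$ we see that the density of $\xi$ is at most
$$\frac{4^k}{|D|}\, e^{(M+1)p} \int_{\R^k} G(\cdot,s')\, ds'.$$
The integral is the density of $\pi$. Hence $\xi \leq e^{C_k p}\pi$, and $W_B(\xi,\pi) \leq \omega_\pi(B,C_kp)$.

On the other hand, we moved each point only a quarter of the way, so by (\ref{diam})
$$W_B(\nu,\xi) \leq \sup_{s \in D} W_B(\nu,\xi_s) \leq \tfrac14 (2\Omega + \eps).$$
Add the two estimates, let $\eps \to 0$, and take the supremum over $s_0$ and $\nu$. We get
$$\Omega \leq \omega_\pi(B,C_kp) + \tfrac12\Omega .$$
Since $\Omega$ is finite, $\Omega \leq 2\,\omega_\pi(B,C_kp)$. This proves (\ref{transfer}).

\medskip
{\em Proof of (\ref{centroid}).} Fix $u \neq 0$, and for $t \in \R$, $s \in \R^k$ let
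$$m(t,s) = e^{-a(s)}\, \big| K_s \cap \{x : \is{u}{x} \geq t\} \big| .$$
By the Brunn--Minkowski inequality $m$ is log-concave as a function of the pair $(t,s)$. We have $m(t,s) \leq h(s)$ and
$$\int m(t,s)\, ds = \pi(\is{u}{x} \geq t), \qquad m(t,0) = h(0)\, \mu(\is{u}{x} \geq t).$$
By symmetry of $K_s$ and (\ref{hbounds}),
\begin{equation}\label{half}
m(0,s) = h(s)/2 \geq e^{-(M+1)p} \qquad (s \in D).
\end{equation}

Take first $t = \frac12\|u\|_{\pi,p}$. By (\ref{PZ}), $\int m(t,s)\, ds \geq e^{-3p}$. By (\ref{hbounds}) there is $R \geq r$, depending only on $k$, such that
$$\int_{|s| > R} h(s)\, ds \leq e^{p(M - rR/2)} \int_{\R^k} e^{-r|s|}\, ds \leq \tfrac12 e^{-3p}.$$
So there is a point $s$ with $|s| \leq R$ and $m(t,s) \geq e^{-C_kp}$. Put $\theta = r/(r+R)$ and $\bar s = -(r/R)s$. Then $\bar s \in D$ and $\theta s + (1-\theta)\bar s = 0$. Log-concavity and (\ref{half}) give
$$m(\theta t,0) \geq m(t,s)^\theta\, m(0,\bar s)^{1-\theta} \geq e^{-C_kp}.$$
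As $h(0) \leq e^{Mp}$, it follows that $\mu(\is{u}{x} \geq \theta t) \geq e^{-C_kp}$. Therefore $\|u\|_{\mu,p} \geq e^{-C_k}\theta t$, which is the first inclusion.

Now take $t = \frac12\|u\|_{\mu,p}$. By (\ref{PZ}) and (\ref{hbounds}), $m(t,0) \geq e^{-(M+3)p}$. Together with (\ref{half}) this gives $m(t/2,s/2) \geq e^{-(M+3)p}$ for all $s \in D$. Integrating in $s$ we get $\pi(\is{u}{x} \geq t/2) \geq e^{-C_kp}$. Therefore $\|u\|_{\pi,p} \geq e^{-C_k}t/2$, which is the second inclusion.
\end{proof}

\section{Generalized Orlicz spaces}\label{orlic}

We can now prove the main result.

\begin{thm}\label{main}
There is a universal constant $C$ such that every generalized Orlicz ball, in every dimension, satisfies $\IC(C)$ and $\CI(C)$.
\end{thm}

\begin{proof}
Apply Corollary \ref{level} with $k=1$, $E = 1$ and $V_1(x) = \sum_j f_j(|x_j|)$. Each Gibbs measure is a product of symmetric log-concave measures on the line. By (F3) and Theorem \ref{equiv}(i), $b(\pi_\lambda) \leq C$ for all $\lambda$. Hence $b(\mu) \leq C$, and Theorem \ref{equiv}(ii) applies.
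\end{proof}

The coordinates may be replaced by arbitrary normed spaces, and several constraints may be imposed at once.

\begin{thm}\label{sums}
For $j = 1,\ldots,m$ let $B_j \subset \R^{d_j}$ be symmetric convex bodies satisfying $\IC(\beta)$, where $\beta \geq 1$. Let $f_{ij}$ be Young functions. Then the body
$$K = \Big\{ (x_1,\ldots,x_m) \in \prod_j \R^{d_j} : \sum_{j=1}^m f_{ij}(\|x_j\|_{B_j}) \leq 1 \ \hbox{ for } i = 1,\ldots,k \Big\}$$
satisfies $\IC(C_k\beta)$ and $\CI(C_k\beta)$.
\end{thm}

For $k=1$ we call $K$ an {\em Orlicz sum} of the $B_j$. Iterating the theorem we obtain:

\begin{cor}\label{iter}
A body obtained from segments by $\ell$ successive rounds of Orlicz sums satisfies $\IC(C^\ell)$. In particular the unit balls of the spaces $l_q^m(l_r^d)$ satisfy $\IC(C)$ for all $m$, $d$ and $1 \leq q,r \leq \infty$.
\end{cor}

This class contains the ball of the norm $|x| + \max\{|y|,|z|\}$, for which the square negative correlation property fails \cite{W}.

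To prove Theorem \ref{sums} we have to pass from a body to the measures that are radial with respect to it. We use the following theorem of Lata{\l}a and Nayar \cite{LN}: if $X$ is a random vector in $\R^d$ with law $\nu$, and $Z_p(\nu)$ is a convex body, then
\begin{equation}\label{LN}
\big(\E\|X\|_{Z_p(\nu)}^p\big)^{1/p} \leq C\sqrt{\frac{d+p}{p}} \qquad (p \geq 2).
\end{equation}
Log-concavity is not required here.

\begin{lem}\label{radial}
Let $\sigma$ be the uniform probability measure on a symmetric convex body $B \subset \R^d$, and let $f$ be a Young function. If $\pi$ is the probability measure with density proportional to $e^{-f(\|x\|_B)}$, then $b(\pi) \leq C(1 + b(\sigma))$.
\end{lem}

\begin{proof}
Fix $p \geq 2$ and a probability measure $\nu \leq e^p\pi$. We shall use that passing to a measure larger by a factor at most $e^p$ increases $L_p$ norms by a factor at most $e$. If $p \geq d$, this remark and (\ref{LN}) give $W_{Z_p(\pi)}(\nu,\pi) \leq C$ for any coupling. So assume $2 \leq p < d$.

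In polar coordinates $\pi$ is the law of $\rho\Theta$ and $\sigma$ is the law of $\eta\Theta$. Here $\rho,\eta,\Theta$ are independent, $\Theta$ has the cone measure on $\partial B$, the density of $\rho$ is proportional to $t^{d-1}e^{-f(t)}$, and $\P(\eta \leq t) = t^d$ on $[0,1]$. Let $t_0$ be the mode of $\rho$. We claim that
\begin{equation}\label{rad}
\|\rho\|_p \geq t_0/4, \qquad \|\rho/t_0 - \eta\|_p \leq C\sqrt{p/d}.
\end{equation}

The density of $\rho$ increases on $[0,t_0]$, so $\P(\rho \geq t_0/2) \geq 1/2$. This gives the first inequality. For the second, write the density of $\rho/t_0$ as $\gamma\psi$, where $\gamma$ is the gamma density proportional to $t^{d-1}e^{-(d-1)t}$. The factor $\psi(t)$ is proportional to $e^{(d-1)t - f(t_0t)}$, so it is log-concave. Both $\gamma$ and $\gamma\psi$ are maximal at $t=1$, and $\gamma$ is smooth, so $\psi$ is maximal at $t=1$ too. Hence, conditionally on either side of $1$, the variable $|\rho/t_0 - 1|$ is stochastically smaller than $|t-1|$ under $\gamma$ conditioned on the same side. Each side has $\gamma$-probability bounded below by a universal constant, and the $L_p(\gamma)$ norm of $t-1$ is at most $C\sqrt{p/d}$. Thus $\|\rho/t_0 - 1\|_p \leq C\sqrt{p/d}$. Finally $1 - \eta \leq -\log\eta$, which is exponential with mean $1/d$, so $\|1-\eta\|_p \leq Cp/d$. This proves (\ref{rad}).

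Let $Q$ be the body $Z_p$ of the law of $\Theta$. By independence $Z_p(\pi) = \|\rho\|_p\, Q$ and $Z_p(\sigma) = \|\eta\|_p\, Q$, so
\begin{equation}\label{incl}
t_0 Z_p(\sigma) \subset t_0 Q \subset 4Z_p(\pi).
\end{equation}
Let $\rho'\Theta'$ be the polar decomposition of a vector with law $\nu$, independent of $\eta$. The law of $(\rho',\Theta',\eta)$ is at most $e^p$ times the law of $(\rho,\Theta,\eta)$. By (\ref{incl}), (\ref{rad}) and (\ref{LN}),
$$\E\|\rho'\Theta' - t_0\eta\Theta'\|_{Z_p(\pi)} \leq 4e\, \|\rho/t_0 - \eta\|_p\, \big(\E\|\Theta\|_Q^p\big)^{1/p} \leq C\sqrt{\frac pd}\sqrt{\frac{d+p}{p}} \leq C.$$
The same bound holds for $\E\|\rho\Theta - t_0\eta\Theta\|_{Z_p(\pi)}$. The law of $\eta\Theta'$ is at most $e^p\sigma$. So, by (\ref{incl}), the laws of $t_0\eta\Theta'$ and $t_0\eta\Theta$ are at distance at most $4b(\sigma)$ in $W_{Z_p(\pi)}$. The triangle inequality gives $W_{Z_p(\pi)}(\nu,\pi) \leq C + 4b(\sigma)$.
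\end{proof}

\begin{proof}[Proof of Theorem \ref{sums}]
Put $V_i(x) = \sum_j f_{ij}(\|x_j\|_{B_j})$. The Gibbs measure $\pi_\lambda$ is the product of the measures $\pi_j$ with densities proportional to $\exp(-\sum_i \lambda_i f_{ij}(\|x_j\|_{B_j}))$. By Theorem \ref{equiv}(i) and Lemma \ref{radial}, $b(\pi_j) \leq C\beta$. By Corollary \ref{tensor}, $b(\pi_\lambda) \leq C\beta$. Corollary \ref{level} and Theorem \ref{equiv}(ii) complete the proof.
\end{proof}

\section{The consequences}\label{conse}

In this section $\mu$ is the uniform measure on a generalized Orlicz ball $K$, and $X$ has the law $\mu$. The first two corollaries use only the bound $b(\mu) \leq C$. They therefore hold for the bodies of Theorem \ref{sums} as well, with $C_k\beta$ in place of $C$.

We start with an isoperimetric statement: in any norm, and for any given measure, half-spaces are essentially the hardest sets to enlarge.

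\begin{cor}\label{halfsp}
Let $B$ be any symmetric convex body and let $p \geq 2$. Suppose that $\mu(H+B) \geq 1/2$ for every half-space $H$ of measure $e^{-p}$. Then $\mu(A + CB) \geq 1/2$ for every Borel set $A$ of measure at least $e^{-p}$.
\end{cor}

\begin{proof}
Fix $u \neq 0$ and choose $t > 0$ with $\mu(\is{u}{x} \geq t) = e^{-p}$. By symmetry of $\mu$, the hypothesis means that $t \leq \sup_{x \in B}\is{u}{x}$. The tail of $\is{u}{X}$ is log-concave and equals $1/2$ at zero. So for $s \geq 1$
$$\mu(\is{u}{x} \geq st) \leq \tfrac12 (2e^{-p})^s \leq e^{-ps/2}.$$
Integrating, we get $\|u\|_{\mu,p} \leq Ct$. Thus $Z_p(\mu) \subset CB$, and we apply $\CI(C)$.
\end{proof}

The same can be said in terms of functions. No convexity is assumed below, and the deviations are two-sided.

\begin{cor}\label{moments}
Let $\|\cdot\|$ be any norm on $\R^n$, with dual norm $\|\cdot\|_*$, and let $F$ be $1$-Lipschitz with respect to $\|\cdot\|$. Then for $p \geq 2$
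$$\big(\E|F(X) - \E F(X)|^p\big)^{1/p} \leq C \sup_{\|u\|_* \leq 1} \big(\E|\is{u}{X}|^p\big)^{1/p}.$$
\end{cor}

\begin{proof}
Denote the supremum by $S$, and let $q \geq p$. By (F1), $F$ is $Sq/p$-Lipschitz for $\|\cdot\|_{Z_q(\mu)}$. So the average of $F$ over any set of measure at least $e^{-q}$ differs from $\E F(X)$ by at most $b(\mu)Sq/p$. It follows that
$$\P\big(|F(X) - \E F(X)| > b(\mu)Sq/p\big) \leq 2e^{-q} \qquad (q \geq p).$$
Integrating this tail gives the claim.
\end{proof}

Linear functions show that the corollary is sharp up to the constant. For the Euclidean norm and $p=2$ it is, by \cite{Mi1}, the KLS conjecture for generalized Orlicz balls, obtained here without the results of \cite{BK,BKL,SZ}. Taking in addition $F(x) = |x|$ we recover the thin-shell estimate of \cite{W}, up to the value of the constant.

The right-hand side of Corollary \ref{moments} can be computed, because (\ref{centroid}) reduces it to independent variables.

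\begin{cor}\label{linear}
For every $p \geq 2$ there is $\lambda > 0$ with the following property. If $Y_1,\ldots,Y_n$ are independent, with densities proportional to $e^{-\lambda f_j(|t|)}$, then for all $u \in \R^n$
$$\frac1C \Big\|\sum_j u_jY_j\Big\|_p \leq \Big\|\sum_j u_jX_j\Big\|_p \leq C\Big\|\sum_j u_jY_j\Big\|_p .$$
\end{cor}

The moments of the sums $\sum u_jY_j$ are given, up to universal constants, by the formula of Gluskin and Kwapie\'n \cite{GK}. The number $\lambda$ has to depend on $p$. Already for $K = [-1,1]$ and $f_1(t) = t$, the middle term is bounded in $p$, while $\|Y_1\|_p$ is of order $p/\lambda$.

\section{The counterexample for many constraints}\label{count}

Every symmetric convex body is a limit of intersections of centred ellipsoids. If the $V_i$ are quadratic forms, then all the Gibbs measures are Gaussian, and Corollary \ref{level} shows that an intersection of $k$ centred ellipsoids satisfies $\IC(C_k)$. So Theorem \ref{compare} with constants independent of $k$ would prove the conjecture for all symmetric convex bodies. Such a strengthening is false.

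Take $k = n \geq 2$, $V_i(x) = x_i^2$ and $E_i = 1$, so that $K = [-1,1]^n$, and take $p = n$. With probability $4^{-n}$ every coordinate $X_i$ has the sign of $u_i$ and absolute value at least $1/2$. Hence $\|u\|_{\mu,n} \geq \frac18\sum_i |u_i|$, and
$$\tfrac18 K \subset Z_n(\mu) \subset K.$$
On the other hand $Z_n(\pi_\lambda)$ is an ellipsoid for every $\lambda$. The Banach--Mazur distance from the cube to the Euclidean ball is $\sqrt n$, so (\ref{centroid}) forces $8C_n^2 \geq \sqrt n$. Thus the constant in Theorem \ref{compare} must grow at least like $k^{1/4}$.

The cube itself satisfies $\IC(C)$, so the example says nothing against the conjecture. It shows that a proof for all convex bodies cannot go through a comparison with a single Gibbs measure of arbitrary defining constraints.

\end{document}
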